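\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\NN}{{\mathfrak N}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ecl}{\operatorname{ecl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\subs}{\subseteq}
\begin{document}
\title{The exponential closure of the complex field}
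\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

The complex exponential gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow \Z\longrightarrow \C\overset{\exp}{\longrightarrow}\C^{\times}\longrightarrow 1 .
\end{equation}
If the middle term is regarded only as a group, this structure is categorical [Z1], [BZ]. If it is regarded as a field, we have the complex exponential field $\C_{\exp}$. For this richer structure Zilber [Z2] proposed axioms with a unique model $\B$ of cardinality continuum, and conjectured that $\C_{\exp}\cong\B$. The field $\B$ is {\bf quasiminimal}: its definable subsets are countable or co-countable.

The conjecture has two parts. One is Schanuel's conjecture. The other says that $\C_{\exp}$ is closed, in the sense that it has generic solutions to all systems of equations which ought to have them. This suggests the following question.

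{\em Does $\C_{\exp}$ have a closure, unique in the way an algebraic or a differential closure is unique? Is that closure quasiminimal, and is it $\B$?}

We answer this as follows.

\begin{Theorem}\label{t1}
{\rm (i)} $\C_{\exp}$ has a quasiminimal exponential field extension which has the same kernel and is exponentially algebraic over $\C$.

{\rm (ii)} Schanuel's conjecture holds if and only if $\C_{\exp}$ embeds in $\B$. In that case $\B$ is isomorphic to the closure of $\C_{\exp}$ with base $2\pi i\Q$, and Zilber's conjecture holds if and only if this closure is $\C$ itself.
\end{Theorem}

This falls short of what one would most like to know. We prove neither that $\C_{\exp}$ is quasiminimal nor that it is closed. Remark~\ref{last} points out an arithmetic obstacle to the second statement.

Theorem~\ref{t1} is deduced from Theorem~\ref{t2} below, which constructs the closure of an exponential field of any cardinality and proves that it is unique. The closest earlier work is that of Kirby [K2], who builds closed extensions of countable exponential fields and proves uniqueness results for them, and that of Bays and Kirby [BK], who obtain categorical classes over countable bases. Our construction is close to Mantova's [M], where Zilber fields are built by transfinite induction while closures are kept countable. The statement of Theorem~\ref{t2} is modelled on the theorems of Blum and Shelah on differential closure.

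\medskip
We now give the definitions needed to state it.

\begin{Notation}\rm
An {\bf exponential field} is a field $F$ of characteristic zero with a homomorphism $\ex:(F,+)\to F^{\times}$. It is {\bf full} if it is algebraically closed, $\ex$ is onto, and the kernel is an infinite cyclic group $\tau\Z$, as in (\ref{seq}). All extensions of full fields are required to have the same kernel.

A {\em subspace} is a $\Q$-linear subspace, and $\la u\ra$ is the span of a tuple $u$. We say that $E$ is {\em finite over} $D$ if $D\subs E$ and $\dim E/D<\infty$. Put
$$P(D)=\Q(D\cup\ex D),\qquad k(D)=\acl P(D),$$
$$\delta(E/D)=\td\bigl(k(E)/k(D)\bigr)-\dim E/D,$$
where $\acl$ is field-theoretic algebraic closure. The subspace $D$ is {\bf strong} if $\delta(E/D)\ge0$ for all $E$ finite over $D$. Schanuel's conjecture says that $0$ is strong in $\C_{\exp}$.

Let $G^n=\G_a^n\times\G_m^n$, written additively, with coordinates $(z,w)$. For an $n$-tuple $u$ put $\hat u=(u,\ex u)\in G^n$. Integer $n\times n$ matrices act on $G^n$, and $[N]$ is multiplication by $N$.
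\end{Notation}

An irreducible variety $V\subs G^n$ is {\bf free} if neither $m\cdot z$ nor $w^m$ is constant on $V$ for any nonzero $m\in\Z^n$. It is {\bf rotund} if $\dim AV\ge\rk A$ for all integer matrices $A$. It is {\bf simple} if it is free, $\dim V=n$, and $\dim AV>\rk A$ whenever $0<\rk A<n$.

We write $\ecl$ for exponential algebraic closure, the pregeometry given by nonsingular solutions of square systems of exponential polynomial equations [K1]. A field has {\bf countable closures} if $\ecl X$ is countable for all finite $X$. This holds for $\C_{\exp}$ by [Z2].

\begin{Definition}\rm
Let $F$ be full. Fix a {\bf base}, that is, a countable strong subspace $D_*\subs F$ containing $\tau$, and put $k_*=k(D_*)$. Let $M$ be a full extension of $F$.

A simple variety $V$ over $M$ is {\bf rich in} a subspace $B\subs M$ if there are tuples $u_1,u_2,\dots$ from $B$ such that $\hat u_1,\hat u_2,\dots$ are independent generic points of $V$ over some field of definition which is finitely generated over $k_*$. The field $M$ is {\bf closed} if every simple variety over $M$ is rich in $M$.

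A {\bf closed extension} of $F$ is a closed $M$ in which $F$ is strong. It is a {\bf closure} of $F$ if it embeds over $F$, with strong image, in every closed extension of $F$.
\end{Definition}

If $F$ has countable closures, then $\ecl\emptyset$ is a base, by (E1) below. If Schanuel's conjecture holds, then $2\pi i\Q$ is a base for $\C_{\exp}$.

\begin{Theorem}\label{t2}
Let $F$ be a full exponential field of any cardinality, with a fixed base. Then $F$ has a closure $M$, unique up to isomorphism over $F$. Moreover $|M|=|F|$ and $M=\ecl F$. If $F$ has countable closures, then so has $M$.
\end{Theorem}

\begin{Corollary}
Every automorphism of $F$ preserving the base extends to the closure. In particular, under Schanuel's conjecture $\B$ contains the real exponential field, and complex conjugation extends to an automorphism of $\B$.
\end{Corollary}

Countable real closed exponential subfields of $\B$ were found by Shkop [S].

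To construct $M$ we adjoin a generic point to a simple variety only when the variety is not yet rich. This economy keeps closures countable. It also prevents a variety which still has a new generic point from having infinitely many independent old ones (Lemma~\ref{key}), and this is what allows partial embeddings to be extended. To pass to uncountable fields we exhaust $M$ in such a way that every initial segment is generated by finitely many algebraically closed subfields. That device goes back to Davies [D]. The Kummer theory of such composita is provided by [Z1] and [BZ].

\section{Proof of the main theorem}

We use three published results. The first two concern a full exponential subfield $K$ of a full exponential field. They can be found in [K1], where (E1) is derived from Ax's theorem [A].

\medskip
(E1) {\em If $K=\ecl K$, then $\delta(E/K)>0$ for every $E\ne K$ finite over $K$.}

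(E2) {\em If $K\ne\ecl K$, then $\delta(E/K)\le0$ for some $E\ne K$ finite over $K$.}

\medskip
The third is Theorem 2 of [Z1]. We need it only for subfields generated by subsets of one algebraically independent set, the case for which a complete proof is given in [BZ].

\medskip
(Ku) {\em Let $Y_0,\dots,Y_r$ be subsets of a finite algebraically independent set, and $L_i=\acl\Q(Y_i)$. Let $P$ be a finitely generated extension of the compositum $L_0\cdots L_r$, and let $\hat P$ be obtained from $P$ by adjoining all roots of some $a_1,\dots,a_s\in P^{\times}$. Let $w=(w_1,\dots,w_n)$ be multiplicatively independent modulo the group generated by the $a_j$ and the $L_i^{\times}$, and choose compatible roots of the $w_i$. Then there is an $m$ such that}
$$[\hat P(w^{1/mN}):\hat P(w^{1/m})]=N^n\qquad\mbox{\em for all }N\ge1 .$$

Any multiple of such an $m$ has the same property.

\medskip
We recall the standard properties of $\delta$. It is additive in towers. For subspaces $E$ and $S$, with $E$ finite over $E\cap S$,
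\begin{equation}\label{sub}
\delta(E+S/S)\le\delta(E/E\cap S),
\end{equation}
because the linear dimensions agree and the transcendence degree can only drop. It follows that being strong is transitive. A directed union of strong subspaces is strong. If $D$ is strong and $E$ is finite over $D$, then $E$ lies in a strong subspace finite over $D$, found by minimising $\delta$. If also $\delta(E/D)=0$, then $E$ itself is strong.

We shall often use the following remark. If $p_1,p_2,\dots$ are independent generic points of a variety over a field $k$, and $d$ is a finite tuple, then a tail of the sequence is independent and generic over $k(d)$. Indeed, $\td(d/k(p_1,\dots,p_j))$ is eventually constant.

\begin{Definition}\rm
Let $D$ be strong. An {\bf elementary step} over $D$ is a subspace $D+\Q a\ne D$ where $a$ or $\ex a$ lies in $k(D)$. A {\bf simple step} over $D$ is a subspace $D+\la u\ra$ where the locus of $\hat u$ over $k(D)$ is simple.
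\end{Definition}

Both kinds of step have $\delta=0$. If $\hat u$ has simple locus over $k(D)$, then so has $\widehat{gu+c}$, for $g\in{\rm GL}_n(\Q)$ and $c\in D^n$.

\begin{Lemma}\label{steps}
If $D$ is strong and $\delta(E/D)=0$, then $E$ is reached from $D$ by finitely many elementary and simple steps.
\end{Lemma}
\pf By refining we may assume that $E\neq D$ and that $\delta(E'/D)>0$ for all $E'$ strictly between $D$ and $E$. Let $u$ be a basis of $E$ over $D$. The locus of $\hat u$ over $k(D)$ satisfies the dimension conditions for a simple variety. If it is not free, then some nonzero integer combination $a$ of $u$ has $a\in k(D)$ or $\ex a\in k(D)$. In that case $\delta(D+\Q a/D)=0$, so $E=D+\Q a$. \qed

\begin{Lemma}\label{gen}
Suppose that $\hat u$ has simple locus $U\subs G^n$ over $k(D)$. Let $S\supseteq D$ be a strong subspace which does not contain the whole tuple $u$. Then:

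{\rm (i)} $\hat u$ is generic in $U$ over $k(S)$;

{\rm (ii)} $u$ is not contained in an elementary step over $S$;

{\rm (iii)} if $u$ is contained in a simple step $S+\la v\ra$, then $u=gv+c$ with $g\in{\rm GL}_n(\Q)$ and $c\in S^n$.
\end{Lemma}
\pf By freeness $u$ is linearly independent over $D$. Let $r<n$ be the dimension of $(D+\la u\ra)\cap S$ over $D$. If $r>0$, simplicity gives $\td(\hat u/k(S))<n-r$, so $\delta(S+\la u\ra/S)<0$, which is impossible. Hence $r=0$, and since $S$ is strong, $\td(\hat u/k(S))=n$. This proves (i).

In the situation of (ii) we would have $n=1$ and one of $u,\ex u$ in $k(S)$, contrary to (i) and freeness. In (iii), $S+\la u\ra$ has $\delta=0$ over $S$, so it equals $S+\la v\ra$ by the simplicity of the locus of $\hat v$. \qed

\begin{Lemma}\label{stab}
Let $U$ be simple and $(z,w)\in G^n$. If $U$ and $U+(z,w)$ are both defined over an algebraically closed field $k$, then $w\in k^n$.
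\end{Lemma}
\pf Let $H$ be the stabiliser of $U$ in $G^n$. If $H$ has infinite image in $\G_m^n$, then it contains a one-dimensional torus $T$. For $n=1$ this contradicts freeness. For $n>1$ choose $A$ of rank $n-1$ killing $T$. Then $\dim AU\le n-1$, contradicting simplicity. So the image of $H$ is finite.

The set of translations taking $U$ to $U+(z,w)$ is a coset of $H$ defined over $k$. Its image in $\G_m^n$ is a finite set defined over $k$, and it contains $w$. \qed

\begin{Lemma}\label{con}
There is a closed extension $M$ of $F$ with $|M|=|F|$, and a continuous chain of strong subspaces $(D_\gamma)_{\gamma\le\lambda}$ from $D_0=F$ to $D_\lambda=M$, such that each $D_{\beta+1}=D_\beta+\la v_\beta\ra$ is an elementary or a simple step. At a simple step, $D_\beta$ is a full subfield and the locus $V_\beta$ of $\hat v_\beta$ over $D_\beta$ is not rich in $D_\beta$.
\end{Lemma}
\pf Work in a large algebraically closed field, and suppose that $\ex$ has been defined on a subspace $D\supseteq F$, with kernel $\tau\Z$.

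If $a\in k(D)\setminus D$, we may send the elements $a/m$ to compatible roots of an element transcendental over $k(D)$. If $b\in k(D)^{\times}\setminus\ex D$, we may take $a$ transcendental over $k(D)$ and send the $a/m$ to compatible roots of $b$. Neither operation changes the kernel. For the second, note that $\ex D$ is divisible and contains all roots of unity, so it contains no nonzero power of $b$. Repeating these operations transfinitely, we complete $D$ to a full field of the same cardinality.

If $D$ is a full field and $V$ is simple over $D$, we may take a generic point $(v,w)$ of $V$ over $D$ and send the $v/m$ to compatible roots of $w$. By freeness this is well defined and preserves the kernel.

In each of the three operations $D$ is strong in the new subspace. Hence each member of a continuous chain of such operations is strong in all later members.

Now proceed in $\omega$ rounds. In each round, go through the simple varieties defined over the field reached at the start of the round. If the variety under consideration is not rich in the current field, adjoin a generic point of it and complete to a full field. Let $M$ be the union. A simple variety over $M$ is considered in infinitely many rounds. Either it is rich at some stage, or it receives infinitely many independent generic points. So $M$ is closed. \qed

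We fix $M$ and this chain. The entries of the tuples $v_\beta$ form a linear basis of $M$ over $F$.

Call a subspace $E\subs M$ {\bf null} if it is finite over $F$ and $\delta(E/F)=0$.

\begin{Lemma}\label{null}
A subspace of $M$ containing $F$ is strong if and only if it is a union of null subspaces. Sums of such subspaces are strong. If $S\supseteq F$ is strong and $E$ is null, then $\delta(S+E/S)=0$.
\end{Lemma}
\pf Let $S\supseteq F$ be strong and $E$ null. By (\ref{sub}),
$$0\le\delta(S+E/S)\le\delta(E/E\cap S)=-\delta(E\cap S/F)\le0 .$$
So $\delta(S+E/S)=0$ and $E\cap S$ is null. In particular the sum of two null subspaces is null.

By induction each $D_\gamma$ is a union of null subspaces. Indeed, if $E\subs D_\beta$ is null and the locus of $\hat v_\beta$ over $k(D_\beta)$ is defined over $k(E)$, then $E+\la v_\beta\ra$ is null. Thus $M$ is a union of null subspaces, and intersecting them with $S$ shows the same for $S$. Conversely, a subspace which is a union of null subspaces is a directed union of strong subspaces. The statement about sums follows. \qed

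Together with (\ref{sub}) and (E1), this gives $M=\ecl F$.

\begin{Lemma}\label{count}
Let $U\subs G^n$ be a simple variety over $M$. Let $\Sigma(U)$ be the set of simple stages $\beta$ such that $V_\beta=U+\hat c$ for some $c\in M^n$. Then $\Sigma(U)$ is countable.
\end{Lemma}
\pf Suppose not. Let $\beta_0<\beta_1<\cdots$ be its first $\omega$ elements, and $\beta_\omega$ the next one. For $j\le\omega$ write $V_{\beta_0}=V_{\beta_j}+\hat e_j$. Both varieties are defined over the full field $D_{\beta_j}$. By Lemma~\ref{stab} this field contains $\ex e_j$, and hence $e_j$.

For $j<\omega$ the point $\widehat{v_{\beta_j}+e_j}$ is therefore generic in $V_{\beta_0}$ over $D_{\beta_j}$. These points are independent, so $V_{\beta_0}$ is rich in $D_{\beta_\omega}$. Translating a tail of the sequence by $-\hat e_\omega$, we see that $V_{\beta_\omega}$ is rich in $D_{\beta_\omega}$. This contradicts Lemma~\ref{con}. \qed

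Fix a regular cardinal $\theta$ so large that all the objects under discussion belong to $H(\theta)$, the set of sets of hereditary cardinality less than $\theta$. By a {\bf submodel} we mean an elementary substructure $\NN$ of $(H(\theta),\in)$ which has $F$, $D_*$, the exponential field $M$ and the sequence $(v_\beta)$ among its elements. Recall that a countable set which is an element of $\NN$ is a subset of $\NN$.

\begin{Lemma}\label{subm}
For a submodel $\NN$, the set $M\cap\NN$ is a full strong subfield of $M$. The subspace $F+(M\cap\NN)$ is strong, and is spanned over $F$ by the $v_\beta$ with $\beta\in\NN$.
\end{Lemma}
\pf Fullness is immediate from elementarity. Let $u$ be a finite tuple from $M\cap\NN$. By elementarity $\NN$ has as elements a strong subspace finite over $D_*$ containing $u$, a finite basis over $F$ of a null subspace containing $u$, and the expansion of $u$ in the basis given by the $v_\beta$. The first of these is countable, so it is a subset of $\NN$. The three remaining assertions follow in turn. \qed

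\begin{Proposition}\label{ccp}
If $F$ has countable closures, then so has $M$.
\end{Proposition}
\pf It suffices to show that $K=M\cap\NN$ is $\ecl$-closed for every countable submodel $\NN$. Suppose that it is not. As $K$ is full, there are no elementary steps over it. So (E2) and Lemma~\ref{steps} give a tuple $u$ such that $\hat u$ has simple locus $U$ over $K$. All the subspaces $K+D_\gamma$ are strong, by Lemmas~\ref{null} and \ref{subm}. Let $\gamma$ be least such that $K+D_\gamma$ contains $u$. It is not a limit ordinal.

Suppose that $\gamma=0$. Translating by a tuple from $K$, we may assume that $u$ lies in $F$. The field $K_0=F\cap\NN$ is $\ecl$-closed in $F$, since the closure of each of its finite subsets is a countable element of $\NN$. The locus over $F$ of a finite tuple from $K$ belongs to $\NN$, so it is defined over $K_0$. Thus $K$ and $F$ are algebraically independent over $K_0$. It follows that $\delta(K_0+\la u\ra/K_0)=0$, contrary to (E1).

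So $\gamma=\beta+1$, and $v_\beta$ is not contained in $K+D_\beta$. By Lemma~\ref{gen} the stage $\beta$ is simple, $\hat v_\beta$ is generic in $V_\beta$ over $k(K+D_\beta)$, and $u=gv_\beta+c+b$ with $c$ in $D_\beta$ and $b$ in $K$. Replacing $u$ by $g^{-1}(u-b)$, and $U$ and $c$ accordingly, we may assume that $u=v_\beta+c$. Comparing loci over $k(K+D_\beta)$ gives $U=V_\beta+\hat c$, so $\beta\in\Sigma(U)$.

Now $U\in\NN$, since $U$ is defined over $K$. By Lemma~\ref{count}, $\Sigma(U)\subs\NN$. Hence $v_\beta$ lies in $K$, a contradiction. \qed

We turn to embeddings. Let $M_1$ be a full strong subfield of $M$ containing $F$. Choose a linear projection $\pi:M\to M_1$, and a transcendence basis $X$ of $M_1$ extending one of $F$. From now on submodels are also required to contain $M_1$, $\pi$ and $X$ as elements. As in Lemma~\ref{subm}, the subspace $F+(M_1\cap\NN)$ is strong.

\begin{Definition}\rm
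A subspace $B\subs M_1$ is {\bf good} if it is strong and
\begin{equation}\label{good}
B=F+(M_1\cap\NN_1)+\dots+(M_1\cap\NN_r)+\la b\ra
\end{equation}
for some $r\ge0$, some submodels $\NN_i$ of any cardinalities, and a finite tuple $b$.
\end{Definition}

\begin{Lemma}\label{key}
Let $B$ be good, and let $u$ be a tuple from $M_1$ such that $\hat u$ has simple locus $U$ over $k(B)$. Suppose that $[N]^{-1}U$ is irreducible for every $N\ge1$. Then $U$ is not rich in $B$.
\end{Lemma}
\pf The subspace $B^+=B+\sum_i(M\cap\NN_i)$ is strong. Since $\pi$ maps $M\cap\NN_i$ into $M_1\cap\NN_i$, we have $B^+\cap M_1=B$. So $B^+$ does not contain $u$.

Apply Lemma~\ref{gen} along the chain of strong subspaces $B^++D_\gamma$. We obtain a simple stage $\beta$ such that $\hat u$ and $\hat v_\beta$ are generic in $U$ and $V_\beta$ respectively over $k(B^++D_\beta)$, and
$$v_\beta=gu+e,\qquad g\in{\rm GL}_n(\Q),\quad e\in(B^++D_\beta)^n .$$
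In particular $v_\beta$ is not contained in $B^+$, and so
\begin{equation}\label{notin}
\beta\notin\NN_1\cup\dots\cup\NN_r .
\end{equation}

Suppose that tuples $u_1,u_2,\dots$ witness that $U$ is rich in $B$. Put $p_j=gu_j+e$, and choose $N$ with $Ng$ integral. The variety $[N]^{-1}U$ is irreducible, so $V_\beta$ is its image under the map $x\mapsto(Ng)x+\hat e$. Choose $D\subs D_\beta$ finite over $D_*$ such that $V_\beta$ is defined over $k(D)$. After passing to a tail, the $\hat p_j$ are independent generic points of $V_\beta$ over $k(D)$. As $V_\beta$ is not rich in $D_\beta$, we may also assume that no $p_j$ is contained in $D_\beta$.

Now apply Lemma~\ref{gen} along the chain $(D_\gamma)_{\gamma\ge\beta}$. For each $j$ there is a simple stage $\beta_j\ge\beta$ such that $\hat p_j$ is generic in $V_\beta$ over $D_{\beta_j}$, and
\begin{equation}\label{pj}
p_j=g_jv_{\beta_j}+c_j,\qquad g_j\in{\rm GL}_n(\Q),\quad c_j\in D_{\beta_j}^n .
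\end{equation}

{\bf Claim.} The $\beta_j$ are distinct.

Suppose that $\beta_j=\beta_l$ with $j\ne l$. Then $p_l=hp_j+d$ with $h\in{\rm GL}_n(\Q)$ and $d$ in $D_{\beta_j}$. The point $\widehat{hp_j}$ has transcendence degree $n$ over both $k(D)$ and $D_{\beta_j}$, so its locus $U'$ over $D_{\beta_j}$ is defined over $k(D)$. We have $V_\beta=U'+\hat d$, so $\ex d$ lies in $k(D)$ by Lemma~\ref{stab}. Then $\ex p_l$ is algebraic over $k(D)(\hat p_j)$. This is impossible, since $\hat p_l$ is generic over that field in the free variety $V_\beta$. The claim is proved.

\medskip
All the $p_j$ lie in $B^++\la e\ra$. By Lemma~\ref{subm}, this space is contained in the span of $F$ and the $v_\gamma$ with $\gamma\in I\cup\NN_1\cup\dots\cup\NN_r$, for some finite set $I$. By (\ref{pj}) each $\beta_j$ belongs to this set of indices. By the claim, $\beta_j\in\NN_i$ for some $j$ and $i$.

The locus $U''$ of $\widehat{g_jv_{\beta_j}}$ over $D_{\beta_j}$ is then an element of $\NN_i$, and $V_\beta=U''+\hat c_j$. By Lemma~\ref{count}, $\beta\in\Sigma(U'')\subs\NN_i$. This contradicts (\ref{notin}). \qed

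\begin{Lemma}\label{kum}
Let $B$ be good, and let $u\in M_1^n$ be linearly independent over $B$. Then there is an $m$ such that, with $P=P(B)(u,\ex(u/m))$,
$$[P(\ex(u/mN)):P]=N^n\qquad\mbox{for all }N\ge1 .$$
\end{Lemma}
\pf Write $B$ as in (\ref{good}). Put $L_0=F$ and $L_i=M_1\cap\NN_i$, and let $X_i=X\cap L_i$. Then $L_i=\acl\Q(X_i)$, by the choice of $X$ for $i=0$ and by elementarity for $i>0$. The field $P(B)$ is generated by the $L_i$, by $b$ and by the roots of $\ex b$.

Choose a finite $Y\subs X$ such that $\hat b$ and $\hat u$ lie in $\Omega=\acl\Q(Y)$, and put $L_i'=\acl\Q(X_i\cap Y)$. Since $B$ contains the kernel, $\ex u$ is multiplicatively independent modulo $\ex B$, a group which contains $\ex b$ and all the $L_i^{\times}$. So (Ku) gives an $m$ for which the conclusion holds with $P$ replaced by
$$P'=L_0'\cdots L_r'\bigl(b,\ \ex\la b\ra,\ u,\ \ex(u/m)\bigr).$$
The extensions $P'(\ex(u/mN))$ of $P'$ are Galois and lie in $\Omega$. It is therefore enough to show that $P\cap\Omega=P'$.

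Write $x\in P\cap\Omega$ as a quotient of two polynomials over $P'$ in finitely many elements of the fields $L_i$. For each such element $l\in L_i$, choose a nonzero polynomial over $\Q[X_i]$ vanishing at $l$. Let $R$ be the $\Omega$-algebra generated by these elements $l$, by the finitely many members of $X$ occurring in their polynomials, and by the inverses of the leading coefficients and of the denominator of $x$.

The members of $X\setminus Y$ are algebraically independent over $\Omega$, and rational points are Zariski dense in affine space. So there is an $\Omega$-algebra homomorphism $R\to\Omega$ taking the chosen members of $X\setminus Y$ to rational numbers. It takes each chosen $l\in L_i$ into $L_i'$, and it fixes $x$. Hence $x\in P'$. \qed

Let $M'$ be a closed extension of $F$. By an {\bf embedding} of a subspace $B\supseteq F$ in $M'$ we mean a map $f:B\to M'$ which is the identity on $F$, has strong image, and extends to a field embedding of $P(B)$ taking $\ex a$ to $\ex f(a)$ for all $a\in B$.

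\begin{Lemma}\label{ext}
Let $B$ be good and $a\in M_1$. Every embedding $f:B\to M'$ extends to an embedding of a good subspace which is finite over $B$ and contains $a$.
\end{Lemma}
\pf By Lemma~\ref{null}, $a$ lies in a null $E\subs M_1$, and $\delta(B+E/B)=0$. By Lemma~\ref{steps} it suffices to extend $f$ to a single step $B+\la u\ra$.

Replacing $u$ by $u/m$, we may assume that Lemma~\ref{kum} holds with $m=1$. Let $U$ be the locus of $\hat u$ over $k(B)$. If the step is simple, we may also assume that every $[N]^{-1}U$ is irreducible. To see this, apply (Ku) to one algebraically closed field of definition of $U$, contained in $k(B)$ and of finite transcendence degree, and take a common multiple of the two values of $m$.

Extend $f$ to a field isomorphism $k(B)\to k(fB)$. We find a tuple $u'$ in $M'$ such that $\hat u'$ is generic in $f(U)$ over $k(fB)$.

Suppose first that the step is elementary. If $u\in k(B)$, let $u'=f(u)$. If $\ex u\in k(B)$, let $u'$ be any logarithm of $f(\ex u)$. In both cases $u'\notin fB$. As $fB$ is strong, the other coordinate of $\hat u'$ is transcendental over $k(fB)$, as required.

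Suppose that the step is simple. Choose $D\subs fB$ finite over $D_*$ with $f(U)$ defined over $k(D)$. As $M'$ is closed, it contains an infinite sequence of tuples giving independent generic points of $f(U)$ over $k(D)$. They cannot all lie in $fB$, since their preimages would make $U$ rich in $B$, contrary to Lemma~\ref{key}. Let $u'$ be one which does not. By Lemma~\ref{gen}(i), $\hat u'$ is generic over $k(fB)$.

So $\hat u\mapsto\hat u'$ extends $f$ from $P(B)$ to $P(B)(\hat u)$. By Lemma~\ref{kum}, all $N^n$ choices of an $N$th root of $\ex u$ are conjugate over $P(B)(\hat u)$. Hence $f$ extends further by $\ex(u/N)\mapsto\ex(u'/N)$ for all $N$. The image $fB+\la u'\ra$ has $\delta=0$ over $fB$, so it is strong. \qed

\begin{Proposition}\label{emb}
Let $M_1$ and $M_2$ be full strong subfields of $M$ containing $F$.

{\rm (a)} $M_1$ embeds over $F$, with strong image, in every closed extension $M'$ of $F$.

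{\rm (b)} If $M_1$ and $M_2$ are closed, they are isomorphic over $F$.
\end{Proposition}
\pf In case (b) put $M'=M_2$, and choose a projection and a transcendence basis for $M_2$ as we did for $M_1$. We require submodels to contain these and $M'$ as elements. Call $f$ {\em admissible} for a list of submodels $\NN_1,\dots,\NN_r$ if it is an embedding of $F+\sum_i(M_1\cap\NN_i)$ in $M'$ and, in case (b), its image is $F+\sum_i(M_2\cap\NN_i)$.

\medskip
{\bf Claim.} Let $f$ be admissible for $\NN_1,\dots,\NN_r$, and let $Z\subs H(\theta)$ have infinite cardinality $\kappa\le|M|$. Then there is a submodel $\NN\supseteq Z$ of cardinality $\kappa$ and an extension of $f$ admissible for $\NN_1,\dots,\NN_r,\NN$.

\medskip
We use induction on $\kappa$, for all finite lists at once.

Let $\kappa=\aleph_0$. Take a countable submodel $\NN\supseteq Z\cup\{f\}$. By Lemma~\ref{ext} we can add the elements of $M_1\cap\NN$ to the domain one at a time. In case (b) we alternate this with adding the elements of $M_2\cap\NN$ to the image, applying the same lemma to the inverse map. Each time, the new domain is strong and finite over the old one. By elementarity each new map can be chosen in $\NN$. Its domain then has a basis over the old domain consisting of elements of $\NN$, and so has its image. The union of these maps is as required.

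Let $\kappa>\aleph_0$ and $Z=\{z_\xi:\xi<\kappa\}$. We build continuous increasing chains of submodels $\NN^\xi$, of cardinality at most $|\xi|+\aleph_0$, and of maps $f_\xi\supseteq f$ admissible for $\NN_1,\dots,\NN_r,\NN^\xi$. The countable case gives $\NN^0$ and $f_0$. To obtain $\NN^{\xi+1}$ and $f_{\xi+1}$, apply the induction hypothesis to $f_\xi$ and the set $\NN^\xi\cup\{z_\xi\}$. As $\NN^\xi\subs\NN^{\xi+1}$, the entry $\NN^\xi$ can then be dropped from the list. At limit stages, and at the end, take unions. This proves the claim.

\medskip
Now apply the claim to the identity on $F$, the empty list and $Z=M$. \qed

\pf of Theorem~\ref{t2}. The field $M$ of Lemma~\ref{con} is a closure of $F$, by Proposition~\ref{emb}(a) with $M_1=M$. Any other closure is isomorphic over $F$ to a closed strong subfield of $M$, and hence to $M$ by Proposition~\ref{emb}(b). We have seen that $|M|=|F|$ and $M=\ecl F$. The last assertion is Proposition~\ref{ccp}. \qed

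\section{Theorem~\ref{t1}}

We need two results from [BK]. The first was stated in [Z2].

\medskip
(B1) {\em Up to isomorphism, $\B$ is the only full exponential field of cardinality continuum which has countable closures, in which $0$ is strong, and which has the following property: every free rotund $V\subs G^n$ of dimension $n$ contains a point $\hat u$ generic over any given finitely generated field of definition.}

(B2) {\em A full exponential field with countable closures is quasiminimal, provided that the points $\hat u$ are Zariski dense in every free rotund $V\subs G^n$ of dimension $n$} ([BK], Section 11).

\medskip
Our definition of a closed field mentions only simple varieties, so we must pass from these to all free rotund varieties.

\begin{Lemma}\label{seac}
Let $M$ be a closed extension of $F$, and let $V\subs G^n$ be free and rotund of dimension $n$, defined over a finitely generated subfield $k$ of $M$. Then there is $u\in M^n$ with $\hat u$ generic in $V$ over $k$.
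\end{Lemma}
\pf Choose a strong $D$ finite over $D_*$ with $k\subs k(D)$. Let $(z,w)$ be a generic point of $V$ over $k(D)$ in some extension field. For a subspace $\Lambda\subs\Q^n$ put
$$k_\Lambda=\acl k(D)(m\cdot z,\ w^m:\ m\in\Lambda\cap\Z^n).$$
Rotundity says that $\td(k_\Lambda/k(D))\ge\dim\Lambda$. Choose a maximal chain of subspaces for which equality holds. It runs from $0$ to $\Q^n$. After a change of coordinates in ${\rm GL}_n(\Z)$, its members are spanned by initial segments of the standard basis. This divides the coordinates into blocks, which we realise in $M$ in order.

Suppose that the coordinates belonging to a member $\Lambda$ of the chain have been realised by $\hat a$. Put $S=D+\la a\ra$, and identify $k_\Lambda$ with $k(S)$. By freeness $a$ is linearly independent over $D$. So $\delta(S/D)=0$ and $S$ is strong.

As in Lemma~\ref{steps}, there are two possibilities for the next block. If its locus over $k(S)$ is simple, then it has a generic realisation over $k(S)$, because the locus is rich in $M$. Otherwise the block is a single pair $(z_j,w_j)$, with one coordinate in $k(S)$ and the other transcendental over it. Choose $u_j\in M$ so that $\hat u_j$ agrees with $(z_j,w_j)$ in the algebraic coordinate. Since $V$ is free, $u_j\notin S$. Since $S$ is strong, the other coordinate of $\hat u_j$ is transcendental over $k(S)$. \qed

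\pf of Theorem~\ref{t1}. Let $M$ be the closure of $\C_{\exp}$ with base $\ecl\emptyset$. By Theorem~\ref{t2} it is exponentially algebraic over $\C$ and has countable closures. By Lemma~\ref{seac} and (B2) it is quasiminimal. This proves (i).

If $\C_{\exp}$ embeds in $\B$, then $0$ is strong in $\C_{\exp}$, which is Schanuel's conjecture. Conversely, assume the conjecture, and let $M$ be the closure of $\C_{\exp}$ with base $2\pi i\Q$. By transitivity $0$ is strong in $M$. By Theorem~\ref{t2}, Lemma~\ref{seac} and (B1), $M\cong\B$.

So if $M=\C$, Zilber's conjecture holds. If Zilber's conjecture holds, then the property in (B1), applied repeatedly, shows that $\C_{\exp}$ is closed. It is then a closure of itself, and $M=\C$ by uniqueness. \qed

\begin{Remark}\label{last}\rm
The closedness of $\C_{\exp}$ has an arithmetic content even when the solutions are not required to be generic. Let $V\subs G^6$ be given by
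$$w_1=\frac{2+z_1}{2-z_1},\quad z_2=-\frac{z_1^2}{4},\quad z_3=w_2,\quad z_4=w_3,$$
$$z_5=2\pi i\,w_4,\quad z_6(w_5-1)=1 .$$
This variety has dimension $6$ and is free. It is rotund because it projects dominantly to $\G_m^6$. Writing $z_1=2ix$, we see that its points on the graph of $\exp$ correspond to the roots of $\tan x=x$ for which
$$\exp\exp\exp(x^2)\notin\Z .$$
The Zariski density required in (B2) would thus give infinitely many such roots. We know of no way to prove this unconditionally. The variety $V$ is not simple, so the difficulty need not affect a proof of quasiminimality which uses only simple varieties.
\end{Remark}

\bigskip
\noindent{\bf References}

\medskip
[A] J.~Ax, {\em On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\medskip
[BK] M.~Bays and J.~Kirby, {\em Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018), 493--549.

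\medskip
[BZ] M.~Bays and B.~Zilber, {\em Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic}, Bull. London Math. Soc. 43 (2011), 689--702.

\medskip
[D] R.~O.~Davies, {\em Covering the plane with denumerably many curves}, J. London Math. Soc. 38 (1963), 433--438.

\medskip
[K1] J.~Kirby, {\em Exponential algebraicity in exponential fields}, Bull. London Math. Soc. 42 (2010), 879--890.

\medskip
[K2] J.~Kirby, {\em Finitely presented exponential fields}, Algebra Number Theory 7 (2013), 943--980.

\medskip
[M] V.~Mantova, {\em Involutions on Zilber fields}, arXiv:1109.6155.

\medskip
[S] A.~C.~Shkop, {\em Real closed exponential subfields of pseudoexponential fields}, arXiv:1112.4784.

\medskip
[Z1] B.~Zilber, {\em Covers of the multiplicative group of an algebraically closed field of characteristic zero}, J. London Math. Soc. 74 (2006), 41--58.

\medskip
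[Z2] B.~Zilber, {\em Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005), 67--95.

\end{document}
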